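\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kS}{{\mathcal S}}
\newcommand{\kJ}{{\mathcal J}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The dimension of a product of radial positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(f)$ be the largest dimension in which the radial function $f(|x|)$ is positive definite. We find $D$, up to absolute constants, for every product of Schoenberg kernels $\Omega_{n_j}(r_j\,\cdot)$, $n_j\ge2$. We deduce that $D(f^k)$ grows linearly in $k$ for every band-limited radial positive definite function on $\R^n$, $n\ge2$, whose spectral measure obeys a power bound at the origin. In particular, high convolution powers of such a measure are unimodal. For the kernel itself the rate of growth depends on the parity of $k$. If $n\ge3$, then $D(\Omega_n^k)/k$ tends to $(n-1)/2$ along odd $k$, whereas for large even $k$ it is smaller than $n-1$ by a quantity of exact order $n^{2/3}$. The formula $D(\Omega_n^k)=k(n-1)+1$, conjectured by Golinskii, Malamud and Oridoroga, fails for all $n\ge2$, $k\ge3$. We also settle their conjecture on Schoenberg matrices of order $n+2$.
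\end{abstract}

\textbf{Key words}. Positive definite functions, Schoenberg kernels, Schur products, unimodality, Bessel functions, saddle point method

\section{Introduction}

Whether a radial function is positive definite depends on the dimension of the space, and the requirement becomes stronger as the dimension grows. By Schur's theorem, multiplication preserves positive definiteness in each fixed dimension. The subject of this paper is how much dimension is \emph{gained} by multiplication.

\begin{definition}
A real continuous function $f$ on $\R_+=[0,\infty)$ belongs to the class $\Phi_n$ if the Schoenberg matrix $\kS_X(f)=\|f(|x_i-x_j|)\|$ is nonnegative definite for each finite set $X=\{x_j\}\subset\R^n$. We call $D(f):=\sup\{n: f\in\Phi_n\}$ the \emph{dimension} of $f$.
\end{definition}

We normalize $f(0)=1$. By Schoenberg's theorem \cite{Sch}, $f\in\Phi_n$ if and only if
\begin{equation}\label{sch}
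f(t)=\int_0^\infty\Omega_n(rt)\,\nu(dr),\qquad
\Omega_n(t)=\Gamma\Bigl(\frac n2\Bigr)\Bigl(\frac2t\Bigr)^{\frac n2-1}J_{\frac n2-1}(t),
\end{equation}
for a probability measure $\nu$, the Schoenberg measure of $f$. The function $\Omega_n(|x|)$ is the Fourier transform of the uniform distribution on the unit sphere of $\R^n$. We call $f$ \emph{band-limited} if $\nu$ has compact support. In probabilistic terms, a product of functions from $\Phi_n$ corresponds to a sum of independent rotation invariant vectors in $\R^n$. It lies in $\Phi_d$, $d>n$, when this sum is distributed as a projection of a rotation invariant vector in $\R^d$.

Golinskii, Malamud and Oridoroga \cite[Theorem 1.3]{GMO} treated two factors. They proved that $D(\Omega_n(a\,\cdot)\Omega_n(b\,\cdot))=n$ for $a\ne b$, while $D(\Omega_n^2)=2n-1$, and they conjectured \cite[Remark 4.4]{GMO} that
\begin{equation}\label{conj}
D(\Omega_n^k)=k(n-1)+1,\qquad k\in\N .
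\end{equation}
We know of no earlier lower bound for $D(\Omega_n^k)$ which tends to infinity with $k$.

Our first result covers all products of kernels with $n_j\ge2$.

\begin{theorem}\label{thprod}
There is an absolute constant $c>0$ such that for all $k\in\N$, all integers $n_j\ge2$ and all $r_j>0$
\[
c\Lambda\le D\Bigl(\prod_{j=1}^k\Omega_{n_j}(r_j\,\cdot)\Bigr)\le8\Lambda,\qquad
\Lambda:=\frac{\sum_j r_j^2/n_j}{\max_j r_j^2/n_j^2}\,.
\]
\end{theorem}

When all $n_j=n$, the dimension is thus comparable to $n$ times the effective number of factors, $\sum r_j^2/\max r_j^2$. The linear growth extends from the kernels to their mixtures.

\begin{theorem}\label{thgen}
Let $f\in\Phi_n$, $n\ge2$, be band-limited, and let $\nu([0,\ep])=O(\ep^\alpha)$ as $\ep\to0$ for some $\alpha>0$. Then there are $c_f,C_f>0$ such that
\[
c_fk\le D(f^k)\le C_fk,\qquad k\in\N .
\]
\end{theorem}

A function from $\Phi_{n+2}$ is the Fourier transform on $\R^n$ of a mixture of uniform distributions on centered balls \cite[Corollary 3.5]{GMO}. Hence \emph{if a rotation invariant probability measure on $\R^n$, $n\ge2$, has compact support and gives mass $O(\ep^\alpha)$ to the ball $|x|\le\ep$, then all its high convolution powers have radially nonincreasing densities}. No regularity is assumed at the edge of the support. On the line, eventual unimodality of convolution powers was conjectured by R\'enyi and fails in general, as Brockett and Kemperman showed \cite{BK}. Odlyzko and Richmond \cite{OR} proved it for finitely supported lattice distributions under conditions at the edge.

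For powers of a single kernel we obtain much finer information.

\begin{theorem}\label{thpow}
\begin{enumerate}
\item[\em(i)] For $n\ge3$
\[
\lim_{k\to\infty,\ k\ \mathrm{odd}}\frac{D(\Omega_n^k)}k=\frac{n-1}2\,.
\]
\item[\em(ii)] There are absolute constants $c,C>0$ such that for $n\ge3$ each limit point $\lambda$ of $D(\Omega_n^k)/k$ along even $k$ satisfies
\[
\lambda>\frac{n-1}2\,,\qquad cn^{2/3}\le n-1-\lambda\le Cn^{2/3}.
\]
\item[\em(iii)] $\Omega_n^k\notin\Phi_{k(n-1)+1}$ for all $n\ge2$ and $k\ge3$.
\end{enumerate}
\end{theorem}

So \eqref{conj} holds only for $n=1$ or $k\le2$. It is too large by a factor of two for high odd powers, and it gives the correct leading term in $n$ for high even powers.

The lower bounds are proved by shifting a Fourier integral over $\R^d$ to a complex saddle point. Since $d$ is proportional to the number of factors, the volume element competes with the decay of the product, and a sharp global bound on the shifted contour is needed. We obtain it in Section \ref{seccomplex} from a hyperbolic equation satisfied by $|\Omega_n(X+iY)|^2$. Theorems \ref{thprod} and \ref{thgen} are proved in Section \ref{secprod}, and Theorem \ref{thpow} in Section \ref{secpow}.

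Section \ref{secpoints} concerns the number of points needed to detect that $\Omega_n\notin\Phi_{n+1}$. A set $X$ of $n+3$ points for which $\kS_X(\Omega_n)$ has a negative eigenvalue was found in \cite[Proposition 2.2]{GMO}, and it was conjectured \cite[Remark 2.4]{GMO} that $n+2$ points suffice. This is true for $n=1,2$ and for no other $n$.

\begin{theorem}\label{thpoints}
Let $f\in\Phi_n$, $n\ge3$. Then $\kS_X(f)\ge0$ for every set $X$ of $n+2$ points in a Euclidean space of any dimension.
\end{theorem}

Standard formulas for Bessel functions are taken from \cite{Wat} and \cite[Chapter 10]{NIST}.

\section{The first zero and an upper bound for the dimension}

Write $\Omega_n(t)=\psi_n(t^2)$, $n\ge2$. Then $\psi_n(\zeta)=\prod_i(1-\zeta/z_i)$ with $0<z_1<z_2<\dots$. Put
\[
V(\zeta)=V_n(\zeta):=-\frac{\psi_n'(\zeta)}{\psi_n(\zeta)}=\sum_i\frac1{z_i-\zeta}\,.
\]
This function is positive and increasing on $(-\infty,z_1)$. Bessel's equation takes the form $4\zeta\psi_n''+2n\psi_n'+\psi_n=0$, or
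\begin{equation}\label{ric}
2nV-4\zeta V^2=1-4\zeta V'.
\end{equation}

\begin{lemma}\label{lemV}
We have $n^2/4<z_1\le2n^2$ and
\[
\frac1{2(n+y)}\le V(-y^2)\le\frac1{2\max(n,y)}\,,\qquad y\ge0 .
\]
\end{lemma}

\begin{proof}
At the point $s\in(0,z_1)$ where $sV(s)=n/4$, equation \eqref{ric} gives $s>n^2/4$. It also gives $V(0)=1/(2n)$ and $V(0)/V'(0)=n(n+2)$, and the latter ratio is at least $z_1$. Next, $\Omega_n(iy)$ is the Laplace transform of a measure on $[-1,1]$, so $2yV(-y^2)=\frac d{dy}\log\Omega_n(iy)\le1$. By \eqref{ric}, at $\zeta=-y^2$ we now have $2(n+y)V\ge2nV+4y^2V^2\ge1$.
\end{proof}

The function $\Omega_n^2+\Omega_n'^2$ has derivative $-2(n-1)\Omega_n'^2/t$. So the successive extrema of $\Omega_n$ decrease in modulus, and the first minimum is the global one. The following bound is a radial counterpart of known estimates for the first zero of a characteristic function, cf.\ \cite{LZ}.

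\begin{proposition}\label{propup}
Let $f\in\Phi_d$, $d\ge2$, be band-limited, and let $f(t_0)=0$. Then $d<4t_0^2|f''(0)|$.
\end{proposition}

\begin{proof}
The derivatives $-\psi_d'$ and $\psi_d''$ are positive multiples of $\psi_{d+2}$ and $\psi_{d+4}$. Since first zeros increase with the index, $\psi_d$ is convex up to its first minimum. Hence it lies above its tangent at $z_1$ on the whole of $\R_+$. By \eqref{sch},
\[
0=f(t_0)\ge|\psi_d'(z_1)|\Bigl(z_1-t_0^2\int r^2\nu(dr)\Bigr).
\]
It remains to note that $\int r^2\nu(dr)=d|f''(0)|$ and $z_1>d^2/4$.
\end{proof}

For the product in Theorem \ref{thprod} we have $|f''(0)|=\sum r_j^2/n_j$, and there is a zero with $t_0^2\le2\min(n_j/r_j)^2$. This proves the upper bound in that theorem.

Throughout the paper
\[
\gamma:=\frac{n-1}2\,,\qquad S(t)=S_\gamma(t):=\sqrt{\frac{\pi t}2}\,J_{\gamma-1/2}(t),
\]
so $S$ is a positive multiple of $t^\gamma\Omega_n(t)$, and
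\begin{equation}\label{ode}
S''+qS=0,\qquad q(t)=1-\gamma(\gamma-1)t^{-2}.
\end{equation}
Let $n\ge3$. Then $S$ is positive and increasing where $q\le0$, and Sonine's function $S^2+S'^2/q$ is nonincreasing where $q>0$. Thus the positive critical points $t_1<t_2<\dots$ of $S$ satisfy
\begin{equation}\label{sonine}
|S(t_1)|\ge|S(t_2)|\ge\dots,\qquad \gamma(\gamma-1)<t_1^2<z_1,\qquad t_1^2V(t_1^2)=\gamma/2 .
\end{equation}

\section{Schoenberg kernels in the complex domain}\label{seccomplex}

A band-limited $f\in\Phi_2$ has the form $f(t)=\phi(t^2)$ with $\phi$ entire. We put $v=-\phi'/\phi$. The next definition contains the global and the local estimate which the saddle point method will require.

\begin{definition}
Let $\beta,K>0$. A point $s\in\R$ is \emph{$(\beta,K)$-regular} for $f$ if $\phi(s)>0$, $v=v(s)>0$, $E:=\beta/v-s>0$, and the following hold.
\begin{enumerate}
\item[(R1)] $\sigma^\beta\bigl|\phi\bigl(\sigma+(a+i\sqrt E)^2\bigr)\bigr|\le(\beta/v)^\beta\phi(s)$ for all $\sigma>0$, $a\in\R$.
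\item[(R2)] For each $\eta\ge0$ with $-s\le\eta^2\le E$ the function
\[
L(h,a):=\log\frac{\phi(s+h+a^2+2ia\eta)}{\phi(s)}+v\,(h+2ia\eta)
\]
is holomorphic and satisfies $|L|\le K\beta$ in the bidisc $|h|<\beta/(Kv)$, $|a|<\sqrt E/K$.
\end{enumerate}
\end{definition}

The function $L$ vanishes at the origin together with its gradient. If $r^2s$ is regular for $f$, then $s$ is regular for $f(r\,\cdot)$ with the same constants. Every complex $\zeta$ equals $\sigma+(a+i\sqrt E)^2$ with $a$ real and $\sigma=E+\re\zeta-(\im\zeta)^2/(4E)$. Therefore (R1) implies
\begin{equation}\label{R1}
\frac{|\phi(s+h+a^2+2ia\eta)|}{\phi(s)}\le
\Bigl[1+\frac v\beta\Bigl(h+a^2\Bigl(1-\frac{\eta^2}E\Bigr)\Bigr)\Bigr]^{-\beta}
\end{equation}
for $a\in\R$, $h>-\beta/v$ and $0\le\eta\le\sqrt E$.

\begin{theorem}\label{threg}
Put $\beta_n=(n-1)/4$ for $n\ge3$, and let $\beta_2\in(0,1/4]$ be a sufficiently small absolute constant. For each $\ep>0$ there is $K$, independent of $n\ge2$, such that every $s\le(1-\ep)z_1$ with $sV_n(s)<\beta_n$ is $(\beta_n,K)$-regular for $\Omega_n$.
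\end{theorem}

The proof occupies the rest of this section.

\subsection{Condition (R1) in the case $n\ge3$}

Here $\beta=\gamma/2$ and $\gamma\ge1$. The function $|\Omega_n(X+iY)|^2$ is even in $X$ and in $Y$, so it is a smooth function of $P=X^2$ and $Q=Y^2$. For $P\ge0$ and $0\le Q<E$ put
\[
W:=(P+Q)^\gamma|\Omega_n(X+iY)|^2,\qquad
\widetilde W:=\Bigl(\frac1{E-Q}-\frac1{E+P}\Bigr)^\gamma .
\]
With $t=X+iY$, equation \eqref{ode} gives
\[
\partial_X\partial_Y|S(t)|^2=-2\im\bigl(S''\overline S\bigr)=\frac{4\gamma(\gamma-1)XY}{|t|^4}\,|S(t)|^2 .
\]
So $W_{PQ}=\gamma(\gamma-1)(P+Q)^{-2}W$. Direct differentiation shows that $\widetilde W$ solves the same equation. Both functions are $O((P+Q)^\gamma)$ at the origin, and hence both satisfy
\begin{equation}\label{goursat}
W(P,Q)=W(P,0)+W(0,Q)+\gamma(\gamma-1)\int_0^P\!\!\int_0^Q\frac{W(P',Q')}{(P'+Q')^2}\,dQ'dP'.
\end{equation}
The kernel in \eqref{goursat} is nonnegative. This leads to a maximum principle of the type introduced for hyperbolic equations in \cite{ANP}. Consider the continuous function
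\[
W/\widetilde W=|\Omega_n(X+iY)|^2(E+P)^\gamma(E-Q)^\gamma,
\]
and let $M$ be its supremum on the two axes. Suppose that its maximum $M'$ over a rectangle $[0,P_0]\times[0,Q_0]$, $Q_0<E$, exceeds $M$. At a maximum point, the first two terms on the right of \eqref{goursat} are at most $M$ times the corresponding positive terms for $\widetilde W$. The integral is at most $M'$ times the corresponding integral. So $W<M'\widetilde W$ at this point, a contradiction. Thus $W\le M\widetilde W$ everywhere.

It remains to find $M=E^\gamma\sup_{z>-E}\psi_n(z)^2(E+z)^\gamma$. On $(-E,z_1)$ the function under the supremum is log-concave, and $z=s$ is its critical point because $E+s=\gamma/(2v)$. For $z>0$ it is a constant multiple of $S(\sqrt z)^2(1+E/z)^\gamma$. By \eqref{sonine}, its values for $z\ge z_1$ do not exceed its value at $t_1^2$. Hence $M=E^\gamma\psi_n(s)^2(\beta/v)^\gamma$.

Finally, $\sigma+(a+i\sqrt E)^2=(X+iY)^2$ implies $\sigma=(E+P)(E-Q)/E$. So the inequality $W\le M\widetilde W$ is exactly (R1).

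\subsection{Condition (R1) in the case $n=2$}

Now the kernel in \eqref{goursat} is negative. We use a softer argument, which will also serve for Theorem \ref{thgen}.

\begin{lemma}\label{lemsoft}
Consider a family of characteristic functions $U(\xi)$, $\xi=(a,R)\in\R^2$, which are even in $R$. Assume that their third absolute moments are uniformly bounded and that $|U(\xi)|\le C|\xi|^{-\alpha}$ with fixed $C,\alpha>0$. Then there are $\rho,\beta_0>0$ with the following property. If $U$ is in the family, $0<\beta\le\beta_0$, and $R_0\in(0,\rho)$ is a critical point of $R^{2\beta}U(0,R)$, then $R^{2\beta}|U(a,R)|$ attains its maximum over $a\in\R$, $R>0$ at $(0,R_0)$.
\end{lemma}

\begin{proof}
The decay and the classical inequality $1-|U(2\xi)|^2\le4(1-|U(\xi)|^2)$ give $|U(\xi)|\le1-c\min(1,|\xi|^2)$ uniformly. So the covariance matrices are uniformly positive definite. By the moment bound, $\log|U|$ is concave in a fixed disc $|\xi|<\rho$. It is even in $a$. Thus $(0,R_0)$ is a critical point of the concave function $2\beta\log R+\log|U|$, and it gives the maximum over the half-disc. This maximum is at least the value at $(0,\sqrt\beta)$, which tends to $1$ uniformly as $\beta\to0$. Outside the disc, $R^{2\beta}|U|\le1-c'$ for all small $\beta$, with a fixed $c'>0$.
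\end{proof}

For $\eta>0$ put $\lambda=1+\eta$ and
\[
U_\eta(a,R)=e^{i\lambda a}\,\psi_2\bigl(\lambda R^2+(\lambda a+i\eta)^2\bigr)/\psi_2(-\eta^2).
\]
This is the characteristic function of $(\lambda(1-\cos\vartheta),\sqrt\lambda\sin\vartheta)$, where $\vartheta\in[-\pi,\pi]$ has density proportional to $e^{\eta\cos\vartheta}$. All its moments are bounded uniformly in $\eta$.

To check the decay, let $a,R\ge0$, and write the argument of $\psi_2$ as $(X+iY)^2$ with $X,Y\ge0$. Then $\lambda a=XY/\eta$ and $\lambda R^2=(X^2+\eta^2)(1-Y^2/\eta^2)$. With $\delta=\eta-Y\ge0$ and $\chi=X/\lambda$ we get
\[
a\le\chi,\qquad R^2\le(1+\chi)^2(1+2\delta),\qquad \lambda(1+\chi)\le(1+X+Y)(1+\delta).
\]
Since $|J_0(X+iY)|\le Ce^Y(1+X+Y)^{-1/2}$ and $J_0(i\eta)\ge ce^\eta\lambda^{-1/2}$,
\[
|U_\eta(a,R)|\le Ce^{-\delta}\Bigl(\frac{1+\delta}{1+\chi}\Bigr)^{1/2}\le C'(1+a+R)^{-1/2}.
\]
So Lemma \ref{lemsoft} applies to this family. Take $\eta=\sqrt E$. Then $R_0^2=\beta/(\lambda v)$ defines a critical point, and $R_0^2\le4\beta$ because $v\ge V_2(-\eta^2)\ge1/(4\lambda)$. This proves (R1) for a small absolute $\beta=\beta_2$.

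\subsection{Condition (R2)}

We have $cn\le\beta_n\le n/4$, so it suffices to prove $L=O(n)$ with an absolute constant. Put $\Delta=h+a^2+2ia\eta$. In the bidisc $|\Delta|\le(\beta/v+3E)/K$. We use the obvious bound
\begin{equation}\label{disc}
\sum_i|z_i-\zeta|^{-1}\le2v\qquad\text{for }|\zeta-s|\le(z_1-s)/2 .
\end{equation}

Let $s\ge-n^2$. By Lemma \ref{lemV}, $\beta/v\le n^2$, $E\le2n^2$, $vE\le n$ and $z_1-s\ge\ep n^2/4$. For large $K$ the bound \eqref{disc} holds on the segment $[s,s+\Delta]$, and $|L|\le3(\beta+3vE)/K=O(n)$.

Let $s=-y^2$ with $y>n$. Now Lemma \ref{lemV} gives
\[
\beta/v\le ny,\qquad y\le\eta\le y+n/2,\qquad 2v\eta=1+O(n/y).
\]
For large $K$ the point $s+\Delta$ lies in the disc $|\zeta-s|\le y^2/2$. In this disc $|\zeta|\le|z_i-\zeta|$, so $|V|$ and $|\zeta V'|$ are at most $1/y$ by \eqref{disc}. Put $p=\sqrt{-\zeta}$, $\re p>0$, and
\[
m(p):=\frac d{dp}\log\psi_n(-p^2)=\sum_i\frac{2p}{z_i+p^2}\,.
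\]
Then $\re m>0$, and \eqref{ric} yields $|m-1|\le|m^2-1|\le(2n+4)/y$. Hence $\log(\psi_n(\zeta)/\psi_n(s))=p-y+O(n)$. For $\zeta=s+\Delta$ we have $p^2=(y-ia)^2+O(ny)$, so $p-y=-ia+O(n)$. On the other hand, $v(h+2ia\eta)=ia+O(n)$. Thus $L=O(n)$, and Theorem \ref{threg} is proved. \qed

\section{How much dimension does a product gain?}\label{secprod}

We use Laplace's method in the following form.

\begin{lemma}\label{lemgauss}
Let functions $F_m(X,Y)$ on $\R^p\times\R$ have a common integrable majorant and satisfy $F_m(X,-Y)=\overline{F_m(X,Y)}$. Assume that $F_m=\exp(-Q_m+o(1))$ pointwise, where $Q_m$ are complex quadratic forms with bounded coefficients. Then $\int F_m>0$ for large $m$.
\end{lemma}

\begin{proof}
The integrals are real. Every subsequence has a further subsequence along which $Q_m\to Q$, and then $\int F_m\to\int e^{-Q}$. By symmetry, $Q=Q_0(X)+AY^2+iY\ell(X)$ with $Q_0$, $A$ and the linear form $\ell$ real. Since $e^{-Q}$ is integrable, $Q_0$ is positive definite and $A>0$. Integration in $Y$ first shows that $\int e^{-Q}>0$.
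\end{proof}

\begin{proposition}\label{propmain}
For $0<\theta<1$ and $K>0$ there is $b_0$ with the following property. Let $f=f_1\cdots f_k$, and let $s$ be $(\beta^{(j)},K)$-regular for $f_j$, $j=1,\dots,k$. Put $v_j=v_j(s)$, $v=\sum v_j$, $b=(d-1)/2$ and $\sigma_0=b/v$. Assume that
\[
b\ge b_0,\qquad s\le\sigma_0,\qquad \theta_j:=\sigma_0v_j/\beta^{(j)}\le\theta\quad\text{for all }j .
\]
Then $f(|\cdot|)\in L^1(\R^d)$, and its Fourier transform is positive on the sphere of radius $r=2v\sqrt{\sigma_0-s}$.
\end{proposition}

\begin{proof}
Put $\eta=\sqrt{\sigma_0-s}$ and $E_j=\beta^{(j)}/v_j-s=\eta^2+\sigma_0(1-\theta_j)/\theta_j$. Note that $\sum\beta^{(j)}\theta_j=b$. Up to a positive factor, the Fourier transform at $(r,0,\dots,0)$ is
\[
\int_0^\infty\!\!\int_\R\phi(\sigma+\xi^2)e^{ir\xi}\sigma^{b-1}\,d\xi\,d\sigma .
\]
Shift the inner contour to $\xi=a+i\eta$ and put $\sigma=\sigma_0(1+x)$. We obtain a positive multiple of $\iint F\,(1+x)^{-1}dx\,da$, where $x>-1$ and
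\[
F(x,a)=(1+x)^be^{2iv\eta a}\,\frac{\phi(s+\sigma_0x+a^2+2ia\eta)}{\phi(s)}\,.
\]
By \eqref{R1},
\begin{equation}\label{maj0}
|F|\le(1+x)^b\prod_j\Bigl(1+\theta_jx+(1-\theta_j)\frac{a^2}{E_j}\Bigr)^{-\beta^{(j)}}.
\end{equation}
The same bound for $\phi$ holds on all lines $\im\xi=\eta'\in[0,\eta]$, since decreasing $\eta$ with $\sigma$ fixed only increases the bracket in \eqref{R1}. The estimates below therefore also justify the integrability of $f(|\cdot|)$ and the shift.

Let $E_*=\min E_j$ and $N=E_*\sum\beta^{(j)}/E_j$. From $\theta_jE_j\le\eta^2+\sigma_0$ and $E_*\ge(1-\theta)(\eta^2+\sigma_0)$ we get $N\ge(1-\theta)b$. By concavity of the logarithm, the $j$-th bracket in \eqref{maj0} is at least $(1+\theta x)^{\theta_j/\theta}$. It is also at least
\[
(1+x)^{\theta_j}(1+a^2/E_j)^{1-\theta_j}\ge(1+x)^{\theta_j}(1+a^2/E_*)^{(1-\theta)E_*/E_j}.
\]
Consequently
\begin{equation}\label{maj}
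|F|\le\bigl[(1+x)(1+\theta x)^{-1/\theta}\bigr]^b,\qquad |F|\le(1+a^2/E_*)^{-(1-\theta)N}.
\end{equation}
The expression in square brackets is at most $(1+x^2)^{-c}$ and at most $C(1+x)$, where $c,C>0$ depend only on $\theta$. Put $x=X/\sqrt b$ and $a=Y\sqrt{E_*/N}$. For large $b$, the geometric mean of the bounds \eqref{maj} and Bernoulli's inequality give
\[
|F|/(1+x)\le C(1+X^2)^{-1}(1+Y^2)^{-1}.
\]

For the local analysis we write
\[
\log F=b\bigl(\log(1+x)-x\bigr)+\sum_jL_j(\sigma_0x,a).
\]
Put $\rho_j^2=\theta_j^2x^2+a^2/E_j$. By (R2) and Cauchy's estimates, for small $\rho_j$ the function $L_j$ is a quadratic form of size $O(\beta^{(j)}\rho_j^2)$ plus a remainder $O(\beta^{(j)}\rho_j^3)$. The constants depend only on $K$. Moreover,
\[
\sum_j\beta^{(j)}\rho_j^2\le X^2+Y^2,\qquad \max_j\rho_j^2\le X^2/b+Y^2/N .
\]
So Lemma \ref{lemgauss} applies to $F/(1+x)$, extended by zero, along every sequence of admissible data with $b\to\infty$. This proves the existence of $b_0$.
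\end{proof}

For a product $f=\prod\Omega_{n_j}(r_j\,\cdot)$ let $s_b$ be the least positive root of $sv(s)=b$. The radius in Proposition \ref{propmain} satisfies $r^2=4(bv-sv^2)$. It vanishes at $s=s_b$, and by Lemma \ref{lemV} it tends to $\sum r_j$ as $s\to-\infty$. By the Paley--Wiener theorem the Fourier transform vanishes beyond this radius. In view of Bochner's theorem,
\begin{equation}\label{crit}
f\in\Phi_d\quad\text{if Proposition \ref{propmain} applies at every }s\le s_b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thprod}]
Only the lower bound remains. Put $p_j=r_j/n_j$ and rescale so that $\max p_j=1$. Then $\Lambda=\sum n_jp_j^2=2v(0)$, and all zeros of $\phi$ exceed $1/4$. Let $b\le\ep\Lambda$ with $\ep\le1/16$. Then $s_b\le b/v(0)\le1/8$.

For $0\le s\le1/8$ we have $v_j(s)\le2v_j(0)\le n_j$ and $v(s)\ge\Lambda/2$. For $s=-y^2$, Lemma \ref{lemV} gives
\[
\frac{n_jp_j^2}{2(1+y)}\le v_j(s)\le\frac{n_jp_j^2}{1+p_jy}\le\frac{n_j}{1+y}\,.
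\]
In both cases $\sigma_0v_j=bv_j/v\le2\ep n_j$. For a small absolute $\ep$ this is at most $\beta_{n_j}/2$. By Theorem \ref{threg}, each $s\le s_b$ is then $(\beta_{n_j},K)$-regular for the $j$-th factor, with an absolute $K$. So \eqref{crit} with $\theta=1/2$ gives $f\in\Phi_d$ whenever $b_0\le(d-1)/2\le\ep\Lambda$. This proves the bound for large $\Lambda$. For bounded $\Lambda$ it follows from $D(f)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Let $\nu$ be supported in $[0,\tau]$. If $f^k\in\Phi_d$, then its Schoenberg measure in dimension $d$ is supported in $[0,k\tau]$ and has second moment $dk|f''(0)|$. Hence $d\le k\tau^2/|f''(0)|$.

For the lower bound we may assume $k$ large. We treat small and large frequencies separately. Splitting \eqref{sch} at $r=t^{-1/2}$ shows that $f$ decays like a power. The functions
\[
U_\eta(a,R)=\phi\bigl(R^2+(a+i\eta)^2\bigr)/\phi(-\eta^2),\qquad 0\le\eta\le1,
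\]
are characteristic functions of exponential tilts of one compactly supported measure on $\R^2$. Each is the convolution of $U_0$ with a function from a bounded subset of the Schwartz space. So they have uniform power decay, and Lemma \ref{lemsoft} applies.

Since $v(0)>0$, we can fix $\beta\le\beta_0$ and then $s_0>0$ so that $\phi>0$, $v>0$, $\beta/v<\rho^2$ and $0<E<1$ on $[-s_0,s_0]$. On this interval (R1) holds by Lemma \ref{lemsoft}, and (R2) holds with some $K$ by compactness.

Let $0<\ep<\min(\beta/2,s_0v(s_0))$, $b=\lfloor\ep k\rfloor$ and $d=2b+1$. Apply Proposition \ref{propmain} to $k$ factors equal to $f$, with $s$ running from $-s_0$ to the least positive root of $ksv(s)=b$. We find that the Fourier transform of $f^k(|\cdot|)$ on $\R^d$ is continuous and is positive in the ball of radius $c_1k$. Here $c_1=2v(-s_0)\sqrt{s_0}$ does not depend on $\ep$.

Now write
\[
f^k(t)=\int\prod_{j=1}^k\Omega_n(r_jt)\,\nu(dr_1)\cdots\nu(dr_k).
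\]
The products with $\sum r_j\le c_1k$ have distributional Fourier transforms supported in that ball. The remaining products have $\Lambda\ge c_1^2k/\tau^2$ by the Cauchy--Schwarz inequality. By Theorem \ref{thprod} they belong to $\Phi_d$ if $\ep$ is small. So the Fourier transform of $f^k(|\cdot|)$ is nonnegative outside the ball as well, and $f^k\in\Phi_d$.
\end{proof}

\begin{remark}
Neither the condition $n\ge2$ nor the condition at the origin can be omitted. By the transition formula \cite[Theorem 3.1]{GMO}, the Schoenberg measure in dimension $n$ of a nonconstant function from $\Phi_{n+1}$ has no atoms in $(0,\infty)$ and charges every interval $(0,\ep)$. So $D(\Omega_1^k)=1$ and $D(2^{-k}(1+\Omega_n)^k)=n$ for all $k$.
\end{remark}

\section{Powers of the Schoenberg kernel}\label{secpow}

We write $S_\gamma=\re h_\gamma$ on $(0,\infty)$, where $h_\gamma(t)=\sqrt{\pi t/2}\,H^{(1)}_{\gamma-1/2}(t)$. As $t\to\infty$,
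\begin{equation}\label{hankel}
\begin{split}
h_\gamma(t)&=e^{i(t-\pi\gamma/2)}\Bigl(1+\frac{i\gamma(\gamma-1)}{2t}+O(t^{-2})\Bigr),\\
|h_\gamma(t)|^2&=1+\frac{\gamma(\gamma-1)}{2t^2}+O(t^{-4}).
\end{split}
\end{equation}

\subsection{The case of odd $k$}

\begin{proof}[Proof of Theorem \ref{thpow}, (i)]
Fix $0<\theta<1$ and let $b=\lfloor\theta k\gamma/2\rfloor$. For the $k$ equal factors $\theta_j=b/(k\beta_n)\le\theta$, and $s_b<t_1^2<z_1$ by \eqref{sonine}. Theorem \ref{threg} and \eqref{crit} give $\Omega_n^k\in\Phi_{2b+1}$ for all large $k$. So $\liminf D(\Omega_n^k)/k\ge\gamma$.

Conversely, fix $\delta>0$. Choose a large $t_0$ with $S(t_0)=-|h_\gamma(t_0)|$, and put $G(t)=S(t)t^\delta\exp(-\delta t^2/(2t_0^2))$. We claim that $\max G<|G(t_0)|$. If $S(t)>0$, then $|t-t_0|\ge1$, and with $x=t/t_0$
\[
\log\frac{G(t)}{|G(t_0)|}=\log\frac{S(t)}{|h_\gamma(t_0)|}-\delta\Bigl(\frac{x^2-1}2-\log x\Bigr).
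\]
The last bracket is at least $(x-1)^2/2$. For $x\ge1/2$ the first term on the right is at most $C|t-t_0|t_0^{-3}$ by \eqref{hankel}, so the sum is negative. For $x<1/2$ the bracket is at least $1/8$, while the first term is less than $\delta/8$ outside a fixed bounded range of $t$. In that range the bracket tends to infinity with $t_0$. The claim follows.

Hence, for large odd $k$ and $d-1=\lfloor(\gamma+\delta)k\rfloor$, the negative values dominate:
\[
\int_0^\infty\Omega_n^k(t)\exp\Bigl(-\frac{k\delta t^2}{2t_0^2}\Bigr)t^{d-1}dt<0 .
\]
A positive definite function on $\R^d$ has a nonnegative integral against each centered Gaussian. So $\Omega_n^k\notin\Phi_d$.
\end{proof}

\begin{example}
For $n=3$ there is an exact formula: $D(\Omega_3^k)=k+2$ for every odd $k=2m-1$. Indeed, the Laplace transforms of $\sin^kt$ and of $t^k\Omega_{k+2}(Rt)$ are
\[
k!\prod_{j=1}^m\bigl(p^2+(2j-1)^2\bigr)^{-1}\qquad\text{and}\qquad k!\,(p^2+R^2)^{-m}.
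\]
By the Hermite--Genocchi formula, the first is the average of the second over $R^2=\sum(2j-1)^2u_j$, with $u$ uniformly distributed on the standard simplex. So $\Omega_3^k\in\Phi_{k+2}$, with Schoenberg measure supported in $[1,k]$. The transition formula excludes $\Phi_{k+3}$.
\end{example}

\subsection{The case of even $k$}

Let $n\ge3$ and let $k$ be even. Given $0<\alpha<\gamma$, put
\[
\delta=\gamma-\alpha,\qquad \mu=\lfloor\alpha k\rfloor,\qquad d=2\mu+2,\qquad e_k=\mu+1-\alpha k\in(0,1].
\]
For large $k$ we have $\Omega_n^k(|\cdot|)\in L^2(\R^d)$. Its Fourier transform at radius $r>0$ is a positive multiple of
\begin{equation}\label{I}
I(r)=\int_0^\infty G(t)^kJ_\mu(rt)\,t^{e_k}dt,\qquad G(t):=|S(t)|t^{-\delta},
\end{equation}
which is continuous and vanishes for $r\ge k$. So $\Omega_n^k\in\Phi_d$ if and only if $I\ge0$. Define
\[
\log\kJ(w)=-\int_w^1\sqrt{1-u^2}\,\frac{du}u\,,\qquad 0<w\le1 .
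\]
We recall that $|J_\mu|\le1$, that $0<J_\mu(\mu w)\le\kJ(w)^\mu$ on $(0,1]$ (Kapteyn), and that $J_\mu(\mu w)^{1/\mu}\to\kJ(w)$ locally uniformly on $(0,1)$ (Debye).

\begin{proposition}\label{evenlow}
Let $\kappa=\sup_m(1-t_m^2/t_{m+1}^2)^{1/2}$. If $\alpha<\gamma/(1+\kappa)$, then $\Omega_n^k\in\Phi_d$ for all large even $k$.
\end{proposition}

\begin{proof}
The function $G$ is a multiple of $t^\alpha|\Omega_n(t)|$, so it is strictly log-concave between consecutive zeros. Its first maximum point $t_*$ satisfies $t_*^2V(t_*^2)=\alpha/2$. Fix $0<\ep<\min(\alpha,\delta)$, and define $s_1\in(t_*^2,t_1^2)$ by $s_1V(s_1)=\alpha/2+\ep/4$.

\emph{Step 1: $r\le\mu/\sqrt{s_1}$.} Put $T=\mu/r\ge\sqrt{s_1}>t_*$. We claim that there is $t<T$ with
\begin{equation}\label{dom}
G(t)\kJ(t/T)^\alpha>\max_{[T,\infty)}G .
\end{equation}
Let the maximum be attained at $T'$. If $G'(T')\ne0$, then $T'=T$ and $G'(T)<0$. Since $\kJ'(1)=0$, any $t<T$ close to $T$ will do. Otherwise $T'$ lies between the same two zeros as some $t_{m+1}$, $m\ge1$, and $t_m<T'\le t_{m+1}$. For $w=t_m/T'$ we have $\kJ(w)\ge w^\kappa$, and \eqref{sonine} gives
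\[
G(t_m)\kJ(w)^\alpha\ge G(T')\,w^{\alpha\kappa-\delta}>G(T').
\]
In particular $t_m<T$, and \eqref{dom} holds with $t=t_m$.

The integrand in \eqref{I} is nonnegative for $t\le T$. By \eqref{dom}, this part exceeds the rest by an exponential factor, uniformly for $T$ in a compact range. For large $T$, substitute $t=Tw$. The function $w^{-\delta}\kJ(w)^\alpha$ is greater than $1$ on a fixed closed interval in $(0,1)$. On a fixed proportion of this interval $|S(Tw)|$ is as close to $1$ as we wish, while $\sup_{w\ge1}|S(Tw)|\to1$. So the domination is uniform for large $T$ too, and $I(r)>0$.

\emph{Step 2: $\mu/\sqrt{s_1}\le r<k$.} Write $\mu=b+l$ with $b=\lfloor\ep k\rfloor$. Put $B=k\gamma/2$ and $g=B-b-l/2\sim k(\delta-\ep)/2$. By the Bochner--Hecke formula \cite[Chapter IV]{SW} for the harmonic polynomial $(\xi_2-i\xi_1)^l$ on $\R^{2b+2}$, $I(r)$ is a positive multiple of the absolutely convergent integral
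\[
\int_0^\infty\!\!\int_{\R^2}\psi_n^k(\sigma+\xi_1^2+\xi_2^2)\,(\xi_2-i\xi_1)^le^{ir\xi_1}\sigma^{b-1}\,d\xi_1d\xi_2\,d\sigma .
\]
For $s\le s_1$ put $v=kV(s)$, $E=B/v-s$, and
\[
\sigma_0=\frac bv\,,\quad z=\sqrt{\frac\mu v-s}\,,\quad \xi_0=\frac l{2vz}\,,\quad \eta=z-\xi_0,\quad r=2vz .
\]
Then $r^2=4v(\mu-sv)$ is at most $\mu^2/s_1$ at $s=s_1$, and it tends to $k^2$ as $s\to-\infty$. So all the required radii occur. With $c>0$ independent of $s$ and of large $k$, we have
\begin{equation}\label{rel}
s=\sigma_0+\xi_0^2-\eta^2,\quad E=\eta z+\frac gv\,,\quad vz^2\ge ck,\quad \frac\eta z=1-\frac l{2(\mu-sv)}\ge c .
\end{equation}
In particular $-s\le\eta^2\le E$. By Theorem \ref{threg}, $s$ is $(\gamma/2,K)$-regular with a fixed $K$.

Shift the contour to $\xi_1=a+i\eta$, and put $\xi_2=\xi_0+u$, $\sigma=\sigma_0(1+x)$. We obtain a positive multiple of the integral of $F/(1+x)$, where
\[
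F=(1+x)^b(1+w)^le^{ira}\,\frac{\psi_n^k(s+h+a^2+2ia\eta)}{\psi_n^k(s)}\,,
\]
$w=(u-ia)/z$ and $h=\sigma_0x+2\xi_0u+u^2$. By \eqref{rel}, the bracket in \eqref{R1} equals
\[
\frac bB(1+x)+\frac l{2B}|1+w|^2+\frac gB(1+Q),\qquad Q=\frac\eta z\Bigl(\frac{vu^2}g+\frac{a^2}E\Bigr).
\]
The three weights add up to $1$. The inequality between the arithmetic and geometric means gives $|F|\le(1+Q)^{-g}$. It also gives the first bound in \eqref{maj} with $\theta=b/(b+g)$, which stays away from $1$. As before, $F/(1+x)$ has a fixed integrable majorant in the variables $X=x\sqrt k$, $U=u\sqrt v$, $Y=a\sqrt{k/E}$. Finally,
\[
\log F=kL(h,a)+b\bigl(\log(1+x)-x\bigr)+l\bigl(\log(1+w)-w\bigr)-U^2 .
\]
By \eqref{rel} and $v\xi_0^2\le l/2$, each of $x$, $w$, $a/\sqrt E$ and $(vh-U^2)/B$ is a linear form in $(X,U,Y)$ with coefficients $O(k^{-1/2})$. So (R2) and Lemma \ref{lemgauss} give $I(r)>0$ for large $k$, uniformly in $s$.
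\end{proof}

\begin{proposition}\label{evenup}
There is an absolute $c>0$ such that for each $n\ge3$ and some $\delta\in[cn^{2/3},\gamma)$ we have $\Omega_n^k\notin\Phi_d$ for all large even $k$.
\end{proposition}

\begin{proof}
We find a frequency at which an oscillating contribution dominates \eqref{I}. Let $A$ be a large absolute constant. By Sturm's comparison theorem, $S$ has a zero $T$ with
\[
N:=\sqrt{T^2-\gamma(\gamma-1)}\in[A\gamma^{2/3},2A\gamma^{2/3}].
\]
Indeed, the length of the corresponding interval of $T$, multiplied by the minimum of $\sqrt q$ on it, is at least $3A^3/(2+8A^2)>\pi$. Put $\ep=\gamma^2/N^3\in[(2A)^{-3},A^{-3}]$ and $\delta=\ep^{3/4}N=\ep^{5/12}\gamma^{2/3}$. Then $\delta\le\gamma/4$ and $1/N\le\ep^{1/3}$.

Substitute $t=Tw$, $w=1+x/N$, and let $Z(x)$ be the multiple of $S(Tw)$ with $Z'(0)=1$. Then
\[
Z''+pZ=0,\qquad Z(0)=0,\qquad p=1+\gamma(\gamma-1)N^{-2}(1-w^{-2}).
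\]
For complex $|x|\le4$ we have, with absolute constants,
\[
Z=\sin x+O(\ep),\qquad \delta\log w=\ep^{3/4}x+O(\ep).
\]
Take $r=(\mu-y)/T$, where $y\ge0$ stays bounded as $k\to\infty$. Then $I(r)$ is a positive multiple of
\[
\int_{-N}^\infty(Zw^{-\delta})^kJ_\mu\bigl((\mu-y)w\bigr)w^{e_k}dx .
\]

We first show that the part with $|x-\pi/2|\ge1/2$ is $O(\exp(-3\ep^{3/4}k))$. For such $x$ in $[-1,\pi]$ we have $|Z|w^{-\delta}<0.9$. For $x\ge\pi$ we have $|Z|\le1$ by Sonine's monotonicity, and the factor $w^{-\delta k}$ gives the bound. For $x<0$, as long as $p\ge0$,
\[
\Bigl|\frac d{dx}\log(Z^2+Z'^2)\Bigr|\le1-p\le\sqrt{1-p}\le\gamma\,\frac d{dx}\log\kJ(w).
\]
So $|Z|\le\kJ(w)^{-\gamma/2}$. This persists where $p<0$, because $|Z|$ is increasing there. By Kapteyn's inequality the integrand is at most $(\kJ(w)^{\gamma/5}w^{-\delta})^k$ for large $k$. Now $-\log\kJ$ is a convex function of $\rho=\log(1/w)$, so it is at least $c\rho N^{-1/2}$ for $\rho\ge1/N$. Since $\gamma N^{-1/2}=\ep^{1/2}N$, the integrand is at most $\exp(-c'\ep^{1/2}k)$ for $x\le-1$. This suffices when $A$ is large.

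On the remaining interval we use $J_\mu=\re H^{(1)}_\mu$ and Debye's formula
\[
H^{(1)}_\mu\bigl((\mu-y)w\bigr)\sim\sqrt{\frac2{\pi\mu}}\,
\frac{e^{i\mu\chi(w)-iy\sqrt{w^2-1}-i\pi/4}}{(w^2-1)^{1/4}}\,,\qquad
\chi(w)=\int_1^w\sqrt{u^2-1}\,\frac{du}u\,,
\]
which holds locally uniformly in $\re w>1$. In the disc $|x-\pi/2|\le1$ the phase is
\[
\Psi(x):=\log Z-\delta\log w+i\alpha\chi(w)=\log\sin x+O(\ep^{1/2}).
\]
It has a nondegenerate critical point $x_0=\pi/2+O(\ep^{1/2})$, and
\[
\re\Psi(x_0)=\re\Psi(\pi/2)+O(\ep)=-\tfrac\pi2\ep^{3/4}+O(\ep)>-2\ep^{3/4}.
\]
Move the interval vertically so that it passes through $x_0$. On the new segment $\re\Psi$ is strictly concave, and on the two connecting segments $\re\Psi<\log0.9$. By Laplace's method the whole integral equals
\[
k^{-1}\re\Bigl[C_ke^{k\Psi(x_0)}\Bigl(e^{-iy\sqrt{w_0^2-1}}+o(1)\Bigr)\Bigr],\qquad w_0=1+x_0/N .
\]
Here $C_k$ does not depend on $y$, $|C_k|$ is bounded away from $0$ and $\infty$, and the error is uniform for bounded $y$. Since $\re\sqrt{w_0^2-1}>0$, a suitable $y=y_k$ from a fixed bounded interval makes this expression negative.
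\end{proof}

\begin{proof}[Proof of Theorem \ref{thpow}, (ii)]
The two propositions give $(n-1)/(1+\kappa)\le\lambda\le n-1-cn^{2/3}$. We have $\kappa<1$ because $t_m/t_{m+1}\to1$. For $t\ge\gamma+\gamma^{1/3}$ we have $q(t)\ge c\gamma^{-2/3}$. Sturm's theorem and \eqref{sonine} therefore give $t_{m+1}-t_m\le C\gamma^{1/3}$ for all $m$. Hence $\kappa=O(n^{-1/3})$.
\end{proof}

\begin{remark}
We do not know whether $D(\Omega_n^k)/k$ converges along even $k$. For $n=2$ the growth is linear by Theorem \ref{thprod}, but we have not found its rate for either parity.
\end{remark}

\subsection{The conjectured dimension is never attained}

\begin{proof}[Proof of Theorem \ref{thpow}, (iii)]
Put $m=k\gamma$ and suppose that $\Omega_n^k\in\Phi_{2m+1}$. Multiplication by $e^{-\ep t}$ preserves this class, so
\[
I_\ep(r):=\int_0^\infty\bigl(h_\gamma(t)+\overline{h_\gamma(t)}\bigr)^kS_m(rt)e^{-\ep t}dt\ge0,\qquad r,\ep>0 .
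\]
Let $r$ be close to $r_0=k-2j>0$. Expand the integrand for $t\ge1$ by \eqref{hankel}. The terms with frequency close to zero add up to
\begin{equation}\label{res}
\binom kje^{-\ep t}\re\Bigl[e^{i\pi j\gamma}e^{i(r_0-r)t}\Bigl(1-\frac{iA(r)}t+O(t^{-2})\Bigr)\Bigr],
\end{equation}
where $A(r)=m(m-1)/(2r)-r_0\gamma(\gamma-1)/2$. The other terms contribute to $I_\ep$ a function which converges uniformly near $r_0$ as $\ep\to0$.

Take $j=1$ and $r=r_0+\lambda\ep$. Then $\ep I_\ep(r)\to k(\cos\pi\gamma+\lambda\sin\pi\gamma)/(1+\lambda^2)$. This must be nonnegative for all real $\lambda$, so $\gamma$ is an even integer.

For such $\gamma$ let $r_0\in\{1,2\}$ be the least positive value of $k-2j$. By \eqref{res} and Dirichlet's integral, $I_0=\lim_{\ep\to0}I_\ep$ exists in a punctured neighbourhood of $r_0$, and
\begin{equation}\label{jump}
I_0(r_0+0)=I_0(r_0-0)-\pi\binom kjA(r_0).
\end{equation}
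We show that the right-hand side is negative.

Since $\gamma$ is even, $h_\gamma(t)=e^{it}P(i/t)$ with a real polynomial $P$ of degree $\gamma-1$. Let $0<r<r_0$ and $l<k/2$. The function $h_\gamma(t)^{k-l}h_\gamma(-t)^lS_m(rt)$ is entire, because $S_m$ has a zero of order $k\gamma$ at the origin. It is real on the imaginary axis, and it is $O(e^{-(r_0-r)\im t})$ in the first quadrant. Rotating the contour, we see that its contribution to $I_0(r)$ is purely imaginary. It therefore cancels with the conjugate term.

For odd $k$ all terms cancel, so $I_0(1-0)=0$. Since $A(1)>0$, we are done.

For $k=2p$, $p\ge2$, only the term $\binom kp|h_\gamma|^k$ survives. Here
\[
|h_\gamma(t)|^2=\sum_{i=0}^{\gamma-1}\binom{2i}i\frac{(\gamma-1+i)!}{4^i\,(\gamma-1-i)!}\,t^{-2i}
\]
is majorized coefficientwise by $(1-\gamma^2t^{-2})^{-1/2}$. Write $|h_\gamma|^k=\sum_{l<g}c_lt^{-2l}$, where $g=p\gamma\ge4$. Weber's integral, taken in the Abel sense for $l=0$, gives
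\[
I_0(2-0)=\binom kp\frac{\sqrt\pi}2\sum_lc_l\,\frac{\Gamma(g+\frac12-l)}{\Gamma(g+l)}\,.
\]
We have $\Gamma(g+\frac12)\le\sqrt g\,\Gamma(g)$. Concavity of the logarithm gives $\prod_{i<l}(g-\frac12-i)\ge(g/e)^l$. So the quotient of gamma functions is at most $\sqrt g\,(e/g^2)^l$, and
\[
I_0(2-0)\le\binom kp\frac{\sqrt{\pi g}}2\Bigl(1-\frac e{p^2}\Bigr)^{-p/2}
\le\binom kp\frac{\sqrt{\pi g}}{2(1-e/4)}<3\sqrt g\binom kp .
\]
On the other hand, $A(2)=g^2-g/2-\gamma(\gamma-1)\ge\frac34g^2$ and $\binom k{p-1}\ge\frac23\binom kp$. The term subtracted in \eqref{jump} is thus at least $\frac\pi2g^2\binom kp$. Hence $I_0(2+0)<0$, a contradiction.
\end{proof}

\section{Schoenberg matrices of order $n+2$}\label{secpoints}

\begin{lemma}\label{lemcrit}
If $n\ge3$, $t>0$ and $\Omega_n'(t)=0$, then $|\Omega_n(t)|\le1/(n+1)$.
\end{lemma}

\begin{proof}
The largest such value is $M_n=-\min\Omega_n$. It is nonincreasing in $n$, since $\Omega_{n+1}\in\Phi_n$. The classical values $M_3=0.217\ldots$ and $M_4=0.132\ldots$ settle $n\le5$.

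Let $n\ge6$ and $\mu=n/2-1$, and let $N_l$ be the dimension of the space of spherical harmonics of degree $l$ on $S^{n-1}$. Parseval's identity for a plane wave reads
\[
\Gamma(\mu+1)^2(2/t)^{2\mu}\sum_{l\ge0}N_lJ_{\mu+l}(t)^2=1 .
\]
At a critical point $J_{\mu+1}(t)=0$. With $y=(n+2)(n+4)/t^2$, the recurrence relation gives
\[
J_{\mu+2}=-J_\mu,\qquad J_{\mu+3}=-\frac{n+2}t\,J_\mu,\qquad J_{\mu+4}=(1-y)J_\mu .
\]
Since $N_0+N_2=n(n+1)/2$ and $N_4\ge N_3=n(n-1)(n+4)/6$,
\[
\Omega_n(t)^{-2}\ge\frac{n(n+1)}2+\frac{n(n-1)(n+2)}6\bigl(y+(1-y)^2\bigr).
\]
As $y+(1-y)^2\ge3/4$ and $n\ge6$, the right-hand side is at least $(n+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpoints}]
By \eqref{sch} we may take $f=\Omega_n$, and we may assume $X\subset\R^{n+1}$. Suppose that
\[
\inf\Bigl\{\sum_{i,j=1}^{n+2}c_ic_j\Omega_n(|x_i-x_j|):\ x_i\in\R^{n+1},\ c_i\in\R,\ \sum c_i^2=1\Bigr\}<0 .
\]
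A minimizing sequence has bounded diameters. Otherwise, along a subsequence, the points would split into clusters which move away from each other. Each cluster has at most $n+1$ points, so it lies in an $n$-dimensional affine subspace. Since $\Omega_n(t)\to0$ at infinity, the limit of the form would be nonnegative.

So the infimum is attained. At a minimum the points are affinely independent and all $c_i\ne0$, again because $\Omega_n\in\Phi_n$. The edge lengths of a nondegenerate simplex can be varied independently. Hence $\Omega_n'(|x_i-x_j|)=0$ for all $i\ne j$. By Lemma \ref{lemcrit} the matrix $\kS_X(\Omega_n)$ is diagonally dominant, and so it is nonnegative definite. This is a contradiction.
\end{proof}

\begin{remark}
The assumption $n\ge3$ is necessary. For $n=1$ the equilateral triangle with side $\pi$ gives the eigenvalue $-1$. For $n=2$ a regular tetrahedron of suitable size gives the eigenvalue $1+3\min J_0=-0.208\ldots$.
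\end{remark}

\end{document}
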